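\documentclass{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{conj}{Conjecture}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\PP}{\mathcal P}

\title{A short proof for the Erd\H os--Kleitman problem in the Frankl--Kupavskii range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $e(n,s)$ be the largest number of subsets of an $n$-element set among which no $s$ are pairwise disjoint. Frankl and Kupavskii conjectured the value of $e(sm+s-\ell,s)$ for $\ell\le\lceil s/2\rceil$. For fixed $m$ and large $s$, Kupavskii and Sokolov established this value when $\ell\le(\frac12-\varepsilon)s$, and Chi and Wang did so in a somewhat wider range. Both proofs depend on difficult results about the Erd\H os Matching Conjecture and its stability. We give a short proof that uses only shifting and double counting. It works for all $\ell\le(\frac{m+1}{2m}-\varepsilon)s$.
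\end{abstract}

\section{Introduction}

We write $[n]=\{1,\ldots,n\}$ and $[a,b]=\{a,\ldots,b\}$. The power set of $X$ is $2^X$, and its {\it $k$-th layer} $\binom Xk$ consists of the $k$-element subsets. For a family $\F\subset 2^{[n]}$, the symbols $\F^{(k)}$ and $\F^{(\le k)}$ stand for its members of size $k$ and of size at most $k$. Pairwise disjoint sets form a {\it matching}, and $\nu(\F)$ is the number of sets in a largest matching contained in $\F$. The Erd\H os--Kleitman problem asks for
\[
e(n,s)=\max\big\{|\F|:\F\subset 2^{[n]},\ \nu(\F)<s\big\}.
\]

Its uniform counterpart is the subject of the Erd\H os Matching Conjecture (EMC) \cite{E}. For $n$ not too close to $sk$, the EMC predicts that a family in $\binom{[n]}k$ with $\nu<s$ is no larger than the family of all $k$-sets meeting $[s-1]$. Frankl \cite{F13} proved this for $n\ge(2s-1)k-s+1$. Using concentration inequalities, Frankl and Kupavskii \cite{FK22} reached roughly $n\ge\frac53sk$ for large $s$. They also obtained a stability theorem of Hilton--Milner type for $n\ge(2+o(1))sk$ \cite{FK19}. Chi, Sun and Wang \cite{CSW} recently proved the EMC for $s\ge s_0(k)$.

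In the non-uniform problem the residue of $n$ modulo $s$ matters, so we write
\[
n=sm+s-\ell,\qquad m\ge1,\quad 1\le\ell\le s.
\]
Kleitman \cite{Kl} solved the cases $\ell=1$ and $\ell=s$. The following construction is due to Frankl and Kupavskii \cite{FK17}.

\begin{definition}
For given $n,m$ and $1\le r\le n$, let
\[
\PP_r=\big\{P\subset[n]:|P|+|P\cap[r-1]|\ge m+1\big\}.
\]
When $n=sm+s-\ell$, the family $\PP_\ell$ is denoted by $\PP(m,s,\ell)$.
\end{definition}

The sum of $|P|+|P\cap[\ell-1]|$ over a matching is at most $n+\ell-1<s(m+1)$. Hence $\nu(\PP(m,s,\ell))<s$.

\begin{conj}[Frankl and Kupavskii \cite{FK17}]\label{conj}
If $s\ge2$, $m\ge1$ and $1\le\ell\le\lceil s/2\rceil$, then $e(sm+s-\ell,s)=|\PP(m,s,\ell)|$.
\end{conj}

The conjecture was verified in \cite{FK17} for $s\ge\ell m+3\ell+3$, among other cases, and in \cite{KS25} for $m=2$. For fixed $m$ and large $s$ there are three proofs that cover all of its range, or nearly all.

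Kupavskii and Sokolov \cite{KS26} treated $\ell\le(\frac12-\varepsilon)s$. Chi and Wang \cite{CW} independently treated $m\ge3$ and $\ell\le(\frac{m+1}{2m+1}-\varepsilon)s$, and described the extremal families. Each of these proofs invokes both the main theorem of \cite{FK22} and the stability theorem of \cite{FK19}. Most recently, Chi, Kupavskii, Sokolov and Wang \cite{CKSW} determined $e(n,s)$ and the extremal families for all $\ell$, when $m\ge3$ and $s\ge s_0(m)$. In the range of Conjecture~\ref{conj} they rely on the solution of the EMC in \cite{CSW} and on its stability version.

In this paper we prove the following theorem without using any of these results.

\begin{theorem}\label{t:main}
Given an integer $m\ge1$ and $\varepsilon>0$, there is $s_0$ such that
\[
e(sm+s-\ell,s)=|\PP(m,s,\ell)|
\]
whenever $s\ge s_0$ and $1\le\ell\le\left(\frac{m+1}{2m}-\varepsilon\right)s$.
\end{theorem}

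Since $\frac{m+1}{2m}>\frac12$, this contains the main theorem of \cite{KS26}, as well as Conjecture~\ref{conj} for $s\ge s_0(m)$. In view of the work described above, our contribution is the proof rather than the value of $e(n,s)$. We do not discuss uniqueness of the extremal family.

As in \cite{KS26}, the argument never looks at sets of size greater than $m+1$, and so it yields the stronger form of the result given there.

\begin{theorem}\label{t:strong}
Given an integer $m\ge1$ and $\varepsilon>0$, there is $s_0$ with the following property. Let $s\ge s_0$, $1\le\ell\le\left(\frac{m+1}{2m}-\varepsilon\right)s$ and $n=sm+s-\ell$. Then each $\F\subset2^{[n]}$ with $\nu(\F)<s$ satisfies
\[
|\F^{(\le m+1)}|\le|\PP(m,s,\ell)^{(\le m+1)}|.
\]
\end{theorem}

All sets of size greater than $m+1$ belong to $\PP(m,s,\ell)$, so Theorem~\ref{t:main} follows from Theorem~\ref{t:strong}.

\section{Overview of the proof}

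Following \cite{CW}, we call $m+1-|F|$ the {\it deficit} of a set $F$ of size at most $m$. The deficit of a matching is the sum of the deficits of its members. Put
\[
D(\F)=\text{the largest deficit of a matching in }\F^{(\le m)}.
\]
In particular, $\nu(\F^{(\le m)})\le D(\F)$.

The proof has two parts. In the first, we show that $D(\F)<r$ implies $|\F^{(\le m)}|\le|\PP_r^{(\le m)}|$, provided $n\ge(2m-1)r+O(1)$. The method is the one Frankl \cite{F13} devised for the EMC: a shadow inequality, combined with averaging nested families over a random matching. The new point is to apply it directly to the non-uniform family and to keep track of the surplus in the averaging. A single member of $\F\setminus\PP_r$ forces a surplus for {\it every} outcome of the random matching, and this surplus pays for the sets of size less than $m$. (A single such member is also used to force missing $m$-sets in the last lemma of \cite{KS26}.) No stability theorem is needed, and neither is a layer-by-layer analysis.

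With $r=\ell$, the first part settles the case $D(\F)<\ell$. In the second part, we observe that each unit by which $D(\F)$ exceeds $\ell-1$ costs $\Omega(s^m)$ sets on layer $m+1$. By the first part, now with $r=D(\F)+1$, it gains only $O(s^{m-1})$ sets on the lower layers. This trade-off is taken from \cite{KS26}, where the gain is estimated by means of \cite{FK22}. A loss proportional to the excess deficit also appears, in another regime, in \cite[Lemma~3.5]{CKSW}.

\section{Preliminaries}

A family $\F\subset2^{[n]}$ is {\it shifted} if, together with any set $\{a_1<\dots<a_k\}$, it contains all sets $\{b_1<\dots<b_k\}\subset[n]$ with $b_i\le a_i$ for every $i$. The only outside fact we use is the basic property of shifting \cite{F87}: for every $\F\subset 2^{[n]}$ there is a shifted $\F'\subset2^{[n]}$ with $\nu(\F')\le\nu(\F)$ and with the same number of sets as $\F$ on each layer.

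The {\it shadow} $\partial\G$ of a family $\G$ of $m$-sets consists of the $(m-1)$-sets contained in members of $\G$. The next lemma is due to Frankl \cite{F13}. We include a proof, which is a version of the decomposition by tails described in \cite[Section~2.1]{FK22}.

\begin{lemma}[Frankl \cite{F13}]\label{l:shadow}
If $\G\subset\binom{[N]}m$ is shifted and $\nu(\G)<r$, then $|\G|\le(r-1)|\partial\G|$.
\end{lemma}

\begin{proof}
Let $G=\{g_1<\dots<g_m\}\in\G$. Then $g_i<ir$ for some $i$, since otherwise $\G$ would contain the $r$ pairwise disjoint sets $\{j,r+j,\ldots,(m-1)r+j\}$, $j\in[r]$. Take the largest such $i$, and let $G$ send weight $1/i$ to each of the sets $G\setminus\{g_1\},\ldots,G\setminus\{g_i\}$. The total weight sent is $|\G|$.

Suppose that $A=\{a_1<\dots<a_{m-1}\}$ receives weight $1/i$ from $G$. Then $a_j=g_{j+1}\ge(j+1)r$ for $j\ge i$, while $a_j\le g_i<ir$ for $j<i$. So $i-1$ is the largest $j$ with $a_j<(j+1)r$, or $0$ if there is none. Thus $A$ determines $i$. Moreover, $G$ is obtained by adding to $A$ one of the $(ir-1)-(i-1)=i(r-1)$ elements of $[ir-1]\setminus A$. Therefore each $A\in\partial\G$ receives total weight at most $r-1$.
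\end{proof}

\section{Matchings in the first $m$ layers}

This section is devoted to the following statement, in which $s$ and $\ell$ play no role.

\begin{lemma}\label{l:low}
For every $m\ge1$ there is a constant $K$ with the following property. If $n\ge(2m-1)r+K$ and $\F\subset2^{[n]}$ is shifted with $D(\F)<r$, then
\[
|\F^{(\le m)}|\le|\PP_r^{(\le m)}|.
\]
\end{lemma}

For $m=1$ the family $\F^{(\le1)}$ is itself a matching, so $|\F^{(\le1)}|\le r-1=|\PP_r^{(\le1)}|$. The lemma is also trivial when $\F\subset\PP_r$. For the rest of the section, let $m\ge2$ and let $\F$ be a shifted family with $D(\F)<r$ and $\F\not\subset\PP_r$. Put
\[
Y=[r+1,n],\qquad N=|Y|,\qquad t=\Big\lfloor\frac N{m-1}\Big\rfloor,
\]
and for $j\in[r]$ define
\[
\F_j=\Big\{A\in\binom Y{m-1}:A\cup\{j\}\in\F\ \text{ or }\ A\in\F\Big\}.
\]
As $\F$ is shifted, $\F_1\supset\F_2\supset\dots\supset\F_r$. We bound both $\F\setminus\PP_r$ and $\PP_r^{(m)}\setminus\F$ in terms of $|\F_r|$. The second bound is as follows.

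\begin{lemma}\label{l:loss}
If $t>2r$, then
\[
|\PP_r^{(m)}\setminus\F|\ge(r+1)|\F_r|+\frac{t-r-m}t\binom N{m-1}.
\]
\end{lemma}

We first show how it gives Lemma~\ref{l:low}.

\begin{proof}[Proof of Lemma~\ref{l:low} using Lemma~\ref{l:loss}]
Every $F\in\F\setminus\PP_r$ satisfies
\begin{equation}\label{eq:weight}
|F\cap Y|+2|F\cap[r-1]|+|F\cap\{r\}|\le m.
\end{equation}
We count these sets according to the value of $|F\cap Y|$.
\begin{itemize}
\item If $|F\cap Y|=m$, then $F$ lies in $\G=\F\cap\binom Ym$. This family is shifted on $Y$ and has $\nu(\G)<r$. Replacing an element of $Y$ by $r$ does not take a set out of $\F$, so $\partial\G\subset\F_r$. By Lemma~\ref{l:shadow}, there are at most $(r-1)|\F_r|$ such sets.
\item If $|F\cap Y|=m-1$, then $F$ is $A$ or $A\cup\{r\}$ for some $A\in\F_r$. There are at most $2|\F_r|$ such sets.
\item If $|F\cap Y|=m-2$, then $|F\cap[r]|\le1$. There are at most $(r+1)\binom N{m-2}$ such sets.
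\item If $|F\cap Y|\le m-3$, then \eqref{eq:weight} gives $|F\setminus\{r\}|\le\frac12(m+|F\cap Y|)<m-1$. There are at most $2\sum_{i\le m-2}\binom ni$ such sets. Since $N\ge(2m-2)r$, we have $N\ge m$ and $n\le2N$. So this number is at most $C\binom N{m-2}$ for a positive integer $C$ depending only on $m$.
\end{itemize}
Adding up,
\begin{equation}\label{eq:gain}
|\F\setminus\PP_r|\le(r+1)|\F_r|+(r+1+C)\binom N{m-2}.
\end{equation}

Take $K=(m-1)(m+2+C)$, so that $t\ge2r+m+2+C$. Since
\[
\binom N{m-1}=\frac{N-m+2}{m-1}\binom N{m-2}\ge(t-1)\binom N{m-2},
\]
Lemma~\ref{l:loss} yields
\[
|\PP_r^{(m)}\setminus\F|\ge(r+1)|\F_r|+(t-r-m-1)\binom N{m-2}.
\]
This is at least the right-hand side of \eqref{eq:gain}, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:loss}]
Fix $F_0\in\F\setminus\PP_r$. Then $|F_0|\le m$, and the deficit of $F_0$ is at least $|F_0\cap[r-1]|+1$. In particular, $r\ge2$.

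Consider any $t$ pairwise disjoint $(m-1)$-subsets of $Y$, which we call {\it blocks}. Let $d_j$ be the number of blocks in $\F_j$, so that $t\ge d_1\ge\dots\ge d_r$. If $J\subset[r]$ and $A_j\in\F_j$, $j\in J$, are distinct blocks, then choosing $A_j\cup\{j\}$ or $A_j$ for each $j$ gives a matching of size $|J|$ in $\F^{(\le m)}$. We claim that
\begin{equation}\label{eq:blocks}
\sum_{j=1}^{r-1}(t-d_j)\ge(r+1)d_r+t-r-m.
\end{equation}

Suppose first that $d_r\ge1$. If $d_{r-b}>b$ for all $b\in[0,r-1]$, then we can greedily pick distinct blocks from $\F_r,\F_{r-1},\ldots,\F_1$, contrary to $D(\F)<r$. So $d_{r-b}\le b$ for some $b\le r-1$. Then $1\le d_r\le b$, and each of the $b$ numbers $d_{r-b},\ldots,d_{r-1}$ is at most $b$. Therefore
\[
\sum_{j=1}^{r-1}(t-d_j)-(r+1)d_r\ge b(t-b)-(r+1)b=b(t-r-1-b)\ge t-r-2.
\]
The last step holds because $b$ and $t-r-1-b$ are positive integers with sum $t-r-1$. As $m\ge2$, we obtain \eqref{eq:blocks}.

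Now suppose that $d_r=0$. It suffices to show that $d_{r-1}<r+m$. If not, then each of $\F_1,\ldots,\F_{r-1}$ contains at least $r$ blocks disjoint from $F_0$, because $F_0$ meets at most $m$ blocks. Pick distinct such blocks $A_j\in\F_j$ for $j\in[r-1]\setminus F_0$. Together with $F_0$, the corresponding members of $\F$ form a matching of deficit at least
\[
|[r-1]\setminus F_0|+|F_0\cap[r-1]|+1=r,
\]
a contradiction. This proves \eqref{eq:blocks}.

Finally, choose the blocks uniformly at random. The expectation of $d_j$ is $t|\F_j|/\binom N{m-1}$. Taking expectations in \eqref{eq:blocks} and multiplying by $\binom N{m-1}/t$, we get
\[
\sum_{j=1}^{r-1}\Big|\binom Y{m-1}\setminus\F_j\Big|\ge(r+1)|\F_r|+\frac{t-r-m}t\binom N{m-1}.
\]
The pairs $(j,A)$ counted on the left give distinct sets $A\cup\{j\}\in\PP_r^{(m)}\setminus\F$.
\end{proof}

\section{Proof of Theorem~\ref{t:strong}}

Let $n=sm+s-\ell$, and let $\F\subset2^{[n]}$ satisfy $\nu(\F)<s$. We may assume that $\F$ is shifted. Write $D=D(\F)$, and let $y$ be the number of $(m+1)$-subsets of $[n]$ that are not in $\F$. Since $\PP_\ell=\PP(m,s,\ell)$ contains the whole layer $m+1$, we have to show that
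\begin{equation}\label{eq:goal}
|\F^{(\le m)}|-|\PP_\ell^{(\le m)}|\le y.
\end{equation}

\begin{lemma}\label{l:top}
If $D\ge\ell$, then $y\ge\frac{D-\ell+1}{m+1}\binom{s-\ell}m$.
\end{lemma}

\begin{proof}
Take a matching $F_1,\ldots,F_k$ of deficit $D$ in $\F^{(\le m)}$, and let $X$ be the set of elements it does not cover. We have $k\le s-1$, so $|X|\ge n-(s-1)m>s-\ell$. Also,
\[
|X|=n-\big(k(m+1)-D\big)=(s-k)(m+1)+D-\ell.
\]
Choose uniformly at random $q=\big\lfloor\frac{|X|}{m+1}\big\rfloor$ pairwise disjoint $(m+1)$-subsets of $X$. At most $s-k-1$ of them are in $\F$, so at least $1+\big\lfloor\frac{D-\ell}{m+1}\big\rfloor\ge\frac{D-\ell+1}{m+1}$ of them are not. Averaging gives
\[
y\ge\frac{D-\ell+1}{(m+1)q}\binom{|X|}{m+1}\ge\frac{D-\ell+1}{|X|}\binom{|X|}{m+1}=\frac{D-\ell+1}{m+1}\binom{|X|-1}m.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:strong}]
Let $s$ be large. All implied constants below depend only on $m$ and $\varepsilon$. The assumption on $\ell$ gives
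\begin{equation}\label{eq:room}
n-(2m-1)\ell=(m+1)s-2m\ell\ge2m\varepsilon s\qquad\text{and}\qquad s-\ell\ge\varepsilon s.
\end{equation}
If $D<\ell$, then \eqref{eq:goal} follows from Lemma~\ref{l:low} with $r=\ell$.

Suppose that $D\ge\ell$ and that \eqref{eq:goal} fails. Put $r=D+1>\ell$. By Lemma~\ref{l:top} and \eqref{eq:room},
\[
y=\Omega\big((r-\ell)s^m\big).
\]
Since $y<|\F^{(\le m)}|=O(s^m)$, we get $r-\ell=O(1)$. By \eqref{eq:room}, Lemma~\ref{l:low} therefore applies with this $r$. Every member of $\PP_r\setminus\PP_\ell$ meets $[\ell,r-1]$, and so
\[
y<|\F^{(\le m)}|-|\PP_\ell^{(\le m)}|\le|\PP_r^{(\le m)}|-|\PP_\ell^{(\le m)}|\le(r-\ell)\sum_{i=0}^{m-1}\binom ni=O(s^{m-1}).
\]
For large $s$ this contradicts $y=\Omega(s^m)$.
\end{proof}

\end{document}
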